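\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\per}{Per}

\begin{document}

\title[Periodicity in a liquid drop model]{A short proof of periodicity\\ in the one-dimensional liquid drop model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We deduce the theorem of Ren--Wei and Frank--Lieb on periodic minimizers of the one-dimensional liquid drop model from one integration by parts and one elementary inequality. The argument also covers Dirichlet and periodic boundary conditions, and a variant of it gives the minimizers for every excess charge.
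\end{abstract}

\maketitle

\section{Introduction and main result}

Fix $\gamma>0$, $\rho\in(0,1)$ and $L>0$, and put $I=[-L/2,L/2]$. The liquid drop energy of a set $E\subset I$ in a background of density $\rho$ is
$$
\mathcal I[E] := \per E + \gamma D[E] \,,
\qquad
D[E] := -\frac12 \iint_{I\times I} f(x)\,|x-y|\,f(y)\,dx\,dy \,,
$$
where $f=\1_E-\rho$. We are interested in
$$
e(\ell) := \inf\left\{ \mathcal I[E] :\ E\subset I,\ |E|=\ell \right\}.
$$
Sets that differ by a null set are identified. Only sets of finite perimeter matter, and these have the form
\begin{equation}\label{eq:intervals}
E=\bigcup_{n=1}^N [a_n,b_n] \,,
\qquad a_1<b_1<\dots<a_N<b_N \,,
\qquad \per E=2N \,.
\end{equation}

The functional models the slab phase of dense nuclear matter \cite{RPW,HSY} and the lamellar phase of diblock copolymers. Its minimizers in the neutral case $\ell=\rho L$ were found by Ren and Wei \cite{RW1,RW2}, in a version where the points $\pm L/2$ do not count towards the perimeter. For periodicity in related models see \cite{Mu,GLL,GM,DPS}, and for a recent sharp bound in higher dimensions at $\rho=1/2$ see \cite{R}.

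The simplest proof known to us is that of Frank and Lieb \cite{FL}, whose formulation we follow. They expand the energy in the centers and lengths of the intervals, complete a square, evaluate the remainder by a cubic summation identity, and apply H\"older's inequality. They then check that the optimal intervals are disjoint and fit into $I$.

The proof given here needs none of these steps. The energy $D[E]$ is the integral of $u^2$, where the electric field $u$ is a sawtooth function. For a suitable constant $h$ we bound the integral of $h^2-u^2$ over each straight piece of the sawtooth by a number that depends \emph{only on the slope}. Lengths and positions therefore never enter the lower bound, and the minimizer is read off from the case of equality.

The tools are classical. The use of the field is standard for one-dimensional Coulomb systems \cite{Le}, and the functional in \cite{Mu} is written in this variable. Giuliani and M\"uller \cite{GM} estimate a sawtooth with slopes $\pm1$ piece by piece, for a different norm and by reflection positivity. Taking $u$ as the variable of integration is familiar from the theory of phase transitions \cite{Mo}, and subtracting the level $h^2$ is the idea behind the bathtub principle \cite[Theorem 1.14]{LL}. Our contribution is to combine these ideas in the present problem. No result from these works is used.

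To state the theorem, divide $I$ into $N$ equal cells and place an interval of length $\rho L/N$ in the middle of each. This gives the set
$$
E_{\rho,N,L} = \bigcup_{n=1}^N \left[ \frac{(2n-N-1-\rho)L}{2N},\frac{(2n-N-1+\rho)L}{2N}\right].
$$
The following is \cite[Theorem 1]{FL}.

\begin{theorem}\label{main}
For all $\rho\in(0,1)$ and $L>0$,
\begin{equation}\label{eq:main}
e(\rho L) = \min_{N\in\N} \left( 2N + \frac{\gamma}{12}\,\frac{\rho^2(1-\rho)^2L^3}{N^2} \right).
\end{equation}
There are either one or two optimal $N$, and $E$ is a minimizer if and only if $E=E_{\rho,N,L}$ for an optimal $N$. Thus every minimizer is periodic, with minimal period $L/N$.
\end{theorem}

Frank and Lieb also allow an excess charge and other boundary conditions, and the shorter argument loses neither extension. We begin with the excess charge. Given $\ell\in(0,L)$ and $N\in\N$, let $Q=\ell-\rho L$ and
$$
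h_N = \frac12\min\left\{ \frac{(1-\rho)\ell}{N},\, \frac{\rho(L-\ell)}{N-1} \right\},
\qquad
H_N=\max\left\{ h_N,\frac Q2\right\},
$$
where the second entry of the minimum is omitted if $N=1$. Let $F_N$ be the set of measure $\ell$, symmetric about the origin, which consists of $N$ intervals separated by gaps of length $2h_N/\rho$, all but the two outermost intervals having length $2h_N/(1-\rho)$.

\begin{theorem}\label{excess}
For all $\ell\in(0,L)$,
$$
e(\ell) = \min_{N\in\N} \left( 2N + \frac{2\gamma}{3}\,\frac{(N-1)h_N^3+H_N^3}{\rho(1-\rho)} \right) - \gamma\left( \frac{LQ^2}{4} + \frac{Q^3}{12\rho} \right),
$$
and the minimizers are the sets $F_N$ with optimal $N$.
\end{theorem}

The case $H_N=h_N$ is contained in \cite{FL}. The minimizers for large positive $Q$, whose two outermost intervals are longer than the others and reach the ends of $I$, are not determined there. As a consequence we recover \cite[Corollary 3]{FL}.

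\begin{corollary}\label{limit}
For fixed $Q\in\R$,
$$
\lim_{L\to\infty} \frac{e(\rho L+Q)}{L} = \left(\frac32\right)^{2/3}\gamma^{1/3}\rho^{2/3}(1-\rho)^{2/3} - \frac{\gamma Q^2}{4} \,.
$$
\end{corollary}

Finally, let $|E|=\rho L$ and replace the kernel $-\frac12|x-y|$ in $D[E]$ by a Green's function of $-d^2/dx^2$ on $I$. Since $\int_I f=0$, terms depending on only one of the variables may be dropped. The Neumann Green's function then gives $D[E]$ again, while the Dirichlet and the periodic ones both reduce to $-\frac12|x-y|-xy/L$. In the periodic case $E$ and its perimeter are taken in $\R/L\Z$.

\begin{theorem}\label{boundary}
With Dirichlet or periodic boundary conditions, the minimal energy at $|E|=\rho L$ is again given by \eqref{eq:main}. The minimizers are the sets $E_{\rho,N,L}+a$ with optimal $N$, where $|a|\leq(1-\rho)L/(2N)$ in the Dirichlet case and $a$ is arbitrary in the periodic case.
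\end{theorem}

This is \cite[Theorem 4]{FL}, with two misprints of the arXiv version corrected: the sign in front of the kernel, and the factor $1+\rho$ in the range of $a$.

The whole proof of Theorem \ref{main} is in Section \ref{sec:inequality}. The remaining two sections are needed only for the extensions: Section \ref{sec:boundary} for Theorem \ref{boundary}, and Section \ref{sec:excess} for Theorem \ref{excess} and Corollary \ref{limit}.

%%%%%%%%%%%%%%%%%%%%

\section{The main inequality}\label{sec:inequality}

Everything rests on the following fact about sawtooth functions.

\begin{proposition}\label{sawtooth}
Let the circle $\R/L\Z$ be cut into $2N$ closed arcs, possibly reduced to points. Let $u$ be a continuous function with slope $1-\rho$ on $N$ of the arcs and slope $-\rho$ on the other $N$. Then
$$
\int_{\R/L\Z} u^2\,dx \geq \frac{Lh^2}{3} \,,
\qquad\text{where}\quad h=\frac{\rho(1-\rho)L}{2N} \,.
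$$
The bound is attained if and only if $u$ maps every arc onto $[-h,h]$.
\end{proposition}

\begin{proof}
The function $h^2-t^2$ is positive for $|t|<h$ and negative for $|t|>h$. Hence, on an arc $J$ where $u$ has slope $s$,
$$
\int_J (h^2-u^2)\,dx = \frac{1}{|s|}\int_{u(J)} (h^2-t^2)\,dt \leq \frac{1}{|s|}\int_{-h}^h (h^2-t^2)\,dt = \frac{4h^3}{3|s|} \,,
$$
with equality exactly when $u(J)=[-h,h]$. Summing over the arcs gives
\[
Lh^2 - \int_{\R/L\Z} u^2\,dx \leq \frac{4h^3}{3}\left( \frac{N}{1-\rho}+\frac{N}{\rho} \right) = \frac23\, Lh^2 \,. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E\subset I$ be as in \eqref{eq:intervals} with $|E|=\rho L$, and put
$$
u(x)=\int_{-L/2}^x f(y)\,dy \,,
\qquad
V(x)=\frac12\int_I |x-y|\,f(y)\,dy \,.
$$
Since $\int_I f=0$, we have $u(\pm L/2)=0$ and $V'=u$. Integration by parts gives
\begin{equation}\label{eq:field}
D[E] = -\int_I V u'\,dx = \int_I u^2\,dx \,.
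\end{equation}
Now glue the two ends of $I$ together. Then $u$ is continuous on the circle, with slope $1-\rho$ on the $N$ intervals of $E$ and slope $-\rho$ on the $N$ gaps. (One gap is made of $[b_N,L/2]$ and $[-L/2,a_1]$ and may be a point.) By Proposition \ref{sawtooth},
$$
\mathcal I[E] \geq 2N + \frac{\gamma Lh^2}{3} = 2N + \frac{\gamma}{12}\,\frac{\rho^2(1-\rho)^2L^3}{N^2} \,,
$$
with equality if and only if $u(a_n)=-h$ and $u(b_n)=h$ for all $n$. As $u(-L/2)=0$, this condition is equivalent to
$$
a_1+\frac L2=\frac{(1-\rho)L}{2N} \,,
\qquad
b_n-a_n=\frac{\rho L}{N} \,,
\qquad
a_{n+1}-b_n=\frac{(1-\rho)L}{N} \,,
$$
that is, to $E=E_{\rho,N,L}$. This set lies in $I$, has measure $\rho L$, and its $L$-periodic extension has minimal period $L/N$.

It remains to minimize over $N$. The bound is strictly convex in $N$ and tends to infinity, so its minimum over $\N$ is attained at one or two points.
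\end{proof}

\begin{remark}
The quadratic form of the energy plays no role in Proposition \ref{sawtooth}. With $\Phi(h)-\Phi(|t|)$ in place of $h^2-t^2$, the proof shows that the same sawtooth minimizes $\int\Phi(|u|)\,dx$ for every strictly increasing $\Phi$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%

\section{Dirichlet and periodic boundary conditions}\label{sec:boundary}

Changing the boundary condition only adds a constant to the field.

\begin{proof}[Proof of Theorem \ref{boundary}]
Let $\per E=2N$, define $u$ as before, and let $\bar u$ be its mean over $I$. Since $\int_I xf\,dx=-L\bar u$, it follows from \eqref{eq:field} that the interaction energy is now
$$
D[E]-\frac1L\left(\int_I xf\,dx\right)^2 = \int_I (u-\bar u)^2\,dx \,.
$$
Proposition \ref{sawtooth}, applied to $u-\bar u$, gives the same lower bound as before. Equality forces all intervals to have length $\rho L/N$ and all gaps on the circle to have length $(1-\rho)L/N$. Conversely, with these lengths $u$ maps every arc affinely onto one and the same interval of length $2h$. The midpoint of this interval is then $\bar u$, so equality holds. The optimal sets are therefore the translates of $E_{\rho,N,L}$. In the Dirichlet case the translate must lie in $I$, which means $|a|\leq(1-\rho)L/(2N)$.
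\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Excess charge and the thermodynamic limit}\label{sec:excess}

When $Q\neq0$ the field does not close up on the circle. We therefore count how often it crosses each level.

\begin{proof}[Proof of Theorem \ref{excess}]
Let $E\subset I$ be as in \eqref{eq:intervals} with $|E|=\ell$, and write $h=h_N$, $H=H_N$. Since $(1-\rho)\ell=\rho(L-\ell)+Q$, the definitions give
\begin{equation}\label{eq:mass}
2(N-1)h+2H=(1-\rho)\ell \,.
\end{equation}
With $V$ as above, the field $u=V'$ satisfies $u'=\1_E-\rho$ and $u(\pm L/2)=\pm Q/2$. Moreover $V(L/2)+V(-L/2)=LQ/2$. Hence
$$
D[E]=\int_I u^2\,dx-\frac{LQ^2}{4} \,,
\qquad
\int_E u^2\,dx-\rho\int_I u^2\,dx=\int_I u^2u'\,dx=\frac{Q^3}{12} \,.
$$
Let $m(t)$ be the number of $n$ with $u(a_n)<t<u(b_n)$. Substituting $t=u(x)$ on each interval of $E$, we obtain
\begin{equation}\label{eq:levels}
D[E]=\frac{1}{\rho(1-\rho)}\int_\R t^2\,m\,dt-\frac{LQ^2}{4}-\frac{Q^3}{12\rho} \,,
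\qquad
\int_\R m\,dt=(1-\rho)\ell \,.
\end{equation}

We have $0\leq m\leq N$. If $Q>0$, then also $m\geq1$ almost everywhere on $(-Q/2,Q/2)$, because $u$ passes from $-Q/2$ to $Q/2$ and increases only on $E$. Consequently the function
$$
m_*=(N-1)\1_{(-h,h)}+\1_{(-H,H)}
$$
satisfies $(t^2-h^2)(m-m_*)\geq0$ almost everywhere. By \eqref{eq:mass}, $m$ and $m_*$ have the same integral, so
$$
\int_\R t^2\,m\,dt\geq\int_\R t^2\,m_*\,dt=\frac23\left((N-1)h^3+H^3\right),
$$
with equality only if $m=m_*$ almost everywhere. Together with \eqref{eq:levels} this is the required lower bound.

Suppose that $m=m_*$. Then every $[u(a_n),u(b_n)]$ contains $[-h,h]$ and lies in $[-H,H]$. If $H>h$, then $u(a_1)\leq-Q/2=-H$ and $u(b_N)\geq Q/2=H$. In that case the first interval already covers $(-H,-h)$ and the last one covers $(h,H)$, where $m=1$. So, whether or not $H>h$,
$$
u(a_1)=-H \,, \qquad u(b_N)=H \,, \qquad u(b_n)=h=-u(a_{n+1}) \quad (1\leq n<N) \,.
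$$
These values prescribe the length of every interval and every gap, including two end gaps of length $(H-Q/2)/\rho\geq0$. By \eqref{eq:mass} the intervals add up to $\ell$ and the gaps to $L-\ell$. They thus define an admissible set, namely $F_N$, and for this set indeed $m=m_*$. Minimizing over $N$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
Let $\ell=\rho L+Q$ and $\eta=(1-\rho)\ell/(2N)$. By \eqref{eq:mass} and convexity on the one hand, and by $h_N\leq\eta$ on the other,
$$
N\eta^3\leq(N-1)h_N^3+H_N^3\leq N\eta^3+|Q|^3/8 \,.
$$
Theorem \ref{excess} therefore gives, as $L\to\infty$,
$$
e(\ell)=\min_{N\in\N}\left(2N+\frac{A}{N^2}\right)-\frac{\gamma LQ^2}{4}+O(1) \,,
\qquad
A=\frac{\gamma(1-\rho)^2\ell^3}{12\rho} \,.
$$
Over real $N>0$ the minimum is $3A^{1/3}$, attained at $N=A^{1/3}$, and rounding $N$ up costs at most $2$. Dividing by $L$ and using $\ell/L\to\rho$, we obtain the stated limit.
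\end{proof}

\end{document}
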